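\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Irregularities of distribution and smooth bodies]{\textbf{Irregularities of distribution with respect to smooth bodies: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Brandolini, L. Colzani, and G. Travaglini showed that the classical lower bound for the discrepancy with respect to balls persists for smooth convex bodies with finite order of contact. We give a short elementary proof, which applies to every body with $C^2$ boundary, convex or not. The key step bounds a radial average of the Fourier transform of an arbitrary compact set from below by the volume of a cap.
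\end{abstract}
\maketitle

\section{Introduction}

W. Schmidt \cite{Sch}, J. Beck \cite{Beck}, and H. Montgomery \cite{Mon} showed that $N$ points in the torus $\mathbb{T}^d=\mathbb{R}^d/\mathbb{Z}^d$ always have mean square discrepancy at least $cN^{1-1/d}$ with respect to the translated and dilated copies of a ball. L. Brandolini, L. Colzani, and G. Travaglini \cite[Theorem 3]{BCT} obtained the following generalization.

\begin{theorem}\label{old}
Let $\Omega\subset\mathbb{T}^d$ be a convex body with smooth boundary, and suppose that no line has contact of infinite order with $\partial\Omega$. There is a constant $c>0$ such that, for all $N\geqslant1$ and all $z_1,\ldots,z_N\in\mathbb{T}^d$,
\[
\int_0^1\int_{\mathbb{T}^d}\Big|\sum_{j=1}^N\chi_{x+r\Omega}(z_j)-Nr^d|\Omega|\Big|^2\,dx\,dr\geqslant c\,N^{1-1/d}.
\]
\end{theorem}

Here $\chi_E$ and $|E|$ are the characteristic function and the volume of a set $E$. In the plane, Brandolini and Travaglini \cite[Theorem 4]{BT} had proved this bound for all convex bodies with $C^2$ boundary. See \cite{BBM} for recent work on non-smooth convex bodies in higher dimensions.

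\medskip

The proof of Theorem \ref{old} in \cite{BCT} relies on a deep estimate for oscillatory integrals, due to J. Bruna, A. Nagel, and S. Wainger \cite{BNW}. The purpose of this note is to give a proof that needs only calculus and Parseval's identity. Neither the order of contact nor the convexity plays a role in it.

By a \emph{body with $C^2$ boundary} we mean, as usual, a nonempty compact set $\Omega=\{x\in\mathbb{R}^d:F(x)\leqslant0\}$, where $F\in C^2(\mathbb{R}^d)$ and $\nabla F\neq0$ wherever $F=0$. This includes all convex bodies with smooth boundary: if the origin is an interior point and $\mu$ is the Minkowski functional, one can take $F=\mu^3-1$. Given $z_1,\ldots,z_N\in\mathbb{T}^d$, we write
\[
D_N(x,r)=\sum_{j=1}^N\sum_{m\in\mathbb{Z}^d}\chi_{x+r\Omega}(z_j+m)-Nr^d|\Omega|.
\]
If $\Omega$ is convex and projects injectively into $\mathbb{T}^d$, then so does $x+r\Omega$ for $0<r\leqslant1$, and $D_N(x,r)$ is the discrepancy that appears in Theorem \ref{old}. That theorem is therefore a particular case of the next one.

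\begin{theorem}\label{main}
Let $\Omega\subset\mathbb{R}^d$ be a body with $C^2$ boundary. There is a constant $c>0$ such that, for all $N\geqslant1$ and all $z_1,\ldots,z_N\in\mathbb{T}^d$,
\[
\int_0^1\int_{\mathbb{T}^d}|D_N(x,r)|^2\,dx\,dr\geqslant c\,N^{1-1/d}.
\]
Consequently $|D_N(x,r)|\geqslant\sqrt{c}\,N^{1/2-1/(2d)}$ for some $x\in\mathbb{T}^d$ and $0<r\leqslant1$.
\end{theorem}

Like \cite{BT} and \cite{BCT}, we follow Montgomery's method, which combines a lower bound for exponential sums with a lower bound for the Fourier transform of $\chi_\Omega$. The simplification is in the second ingredient, which is stated in Section \ref{due} and proved in Section \ref{tre}. Section \ref{quattro} contains the remaining, standard, part of the argument.

\section{A geometric lower bound for the Fourier transform}\label{due}

For a compact set $\Omega\subset\mathbb{R}^d$ let
\[
\widehat{\chi_\Omega}(\xi)=\int_\Omega e^{-2\pi i\xi\cdot x}\,dx .
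\]
Let us first recall how this function is estimated in \cite{BCT}. Let $\Omega$ be as in Theorem \ref{old}, let $\Theta$ be a unit vector, let $A(t)$ be the $(d-1)$-dimensional volume of $\{x\in\Omega:\Theta\cdot x=t\}$, and let $[-a,b]$ be the support of $A$. By \cite[Theorem 10]{BCT}, there are positive constants $\alpha,\beta,c$ such that, for large $\rho$,
\begin{equation}\label{sections}
\int_{\alpha\rho}^{\beta\rho}|\widehat{\chi_\Omega}(s\Theta)|^2\,ds\geqslant\frac{c}{\rho}\left[A(-a+\rho^{-1})^2+A(b-\rho^{-1})^2\right].
\end{equation}
This is obtained by applying Plancherel's identity to a finite difference of $A$. The frequencies with modulus outside $[\alpha\rho,\beta\rho]$ must then be discarded. This calls for a precise \emph{upper} bound for $\widehat{\chi_\Omega}$, which comes from \cite{BNW} and from Brunn's concavity theorem. Another proof of (\ref{sections}), communicated privately by A. Podkorytov, is mentioned in \cite{BCT}; we have not seen it.

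\medskip

Our argument needs no upper bound, and it uses solid caps instead of sections.

\begin{definition}
Let $\Omega\subset\mathbb{R}^d$ be a nonempty compact set and let $\xi\neq0$. The cap of $\Omega$ determined by $\xi$ is
\[
\Omega_\xi=\Big\{x\in\Omega:\ \xi\cdot x\leqslant1+\min_{y\in\Omega}\xi\cdot y\Big\}.
\]
\end{definition}

Thus $\Omega_\xi$ is the part of $\Omega$ within distance $|\xi|^{-1}$ of the supporting hyperplane with inward normal $\xi$.

\begin{theorem}\label{cap}
There is a constant $c_d>0$, depending only on $d$, such that for every nonempty compact set $\Omega\subset\mathbb{R}^d$ and every $\xi\neq0$,
\[
\int_0^1r^d\,|\widehat{\chi_\Omega}(r\xi)|\,dr\geqslant c_d\,|\Omega_\xi|.
\]
\end{theorem}

It is a familiar device to integrate a Fourier transform along a line against a test function whose own transform is nonnegative, and so to detect the mass near a hyperplane (see e.g. \cite[Section 3]{Gre}). Here the factor $r^d$ forces the test function to vanish at the origin, so its transform cannot be positive on the whole line. The point is that positivity on a half-line is enough. Indeed, $\Omega$ lies on one side of a supporting hyperplane, and a translation, which does not affect $|\widehat{\chi_\Omega}|$, puts this hyperplane wherever we wish.

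\section{Proof of Theorem \ref{cap}}\label{tre}

We need a band-limited function that is eventually positive. Such functions have been studied, for other purposes, by B. Logan \cite{Log}; see also \cite{GIT}. The one below comes from the classical endpoint expansion of a Fourier integral (see e.g. \cite{Erd}).

\begin{lemma}\label{kernel}
Let $g(r)=r^d(1-r)^{d+1}$ and
\[
K(t)=i^{d+1}\int_0^1g(r)e^{-2\pi irt}\,dr .
\]
There exists $T\geqslant1$ such that $\re K(t)>0$ for every $t\geqslant T$.
\end{lemma}

\begin{proof}
Since $g$ is a polynomial of degree $2d+1$, repeated integration by parts gives, for $t\neq0$,
\[
K(t)=i^{d+1}\sum_{k=0}^{2d+1}\frac{g^{(k)}(0)-g^{(k)}(1)e^{-2\pi it}}{(2\pi it)^{k+1}} .
\]
For $k\leqslant d$ all the numbers $g^{(k)}(0)$ and $g^{(k)}(1)$ vanish, except $g^{(d)}(0)=d!$. Hence, as $t\to+\infty$,
\[
K(t)=\frac{d!}{(2\pi t)^{d+1}}+O(t^{-d-2}).\qedhere
\]
\end{proof}

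\begin{proof}[Proof of Theorem \ref{cap}]
Let $c_d>0$ be the minimum of $\re K$ on $[T,T+1]$. A translation of $\Omega$ changes neither side of the inequality, so we may assume that $\min_{y\in\Omega}\xi\cdot y=T$. Then $\re K(\xi\cdot x)$ is positive on $\Omega$, and it is at least $c_d$ on $\Omega_\xi$. By Fubini's theorem, and since $0\leqslant g(r)\leqslant r^d$ on $[0,1]$,
\[
c_d|\Omega_\xi|\leqslant\left|\int_\Omega K(\xi\cdot x)\,dx\right|
=\left|\int_0^1g(r)\widehat{\chi_\Omega}(r\xi)\,dr\right|
\leqslant\int_0^1r^d|\widehat{\chi_\Omega}(r\xi)|\,dr.\qedhere
\]
\end{proof}

The smoothness of the boundary serves only to show that the caps are not too small. As in \cite{BT} and \cite{BCT}, this follows by inscribing a ball.

\begin{corollary}\label{decay}
Let $\Omega\subset\mathbb{R}^d$ be a body with $C^2$ boundary. There is a constant $c>0$ such that, whenever $|\xi|\geqslant1$,
\[
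\int_0^1|r^d\widehat{\chi_\Omega}(r\xi)|^2\,dr\geqslant c\,|\xi|^{-d-1}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{cap} and the Cauchy--Schwarz inequality, it suffices to show that $|\Omega_\xi|\geqslant c|\xi|^{-(d+1)/2}$. Let $\Theta=\xi/|\xi|$ and let $p$ minimize $\xi\cdot x$ on $\Omega=\{F\leqslant0\}$. Then $F(p)=0$ and $\Theta$ is the inward normal at $p$, that is, $\nabla F(p)=-|\nabla F(p)|\Theta$. By Taylor's formula and compactness there is $L>0$, independent of $p$, such that
\[
F(p+y)\leqslant-|\nabla F(p)|\,\Theta\cdot y+L|y|^2\qquad\text{for }|y|\leqslant1.
\]
Fix $0<\delta\leqslant1/2$ with $2L\delta\leqslant\min_{\partial\Omega}|\nabla F|$. Then $\Omega$ contains the ball $\{p+y:|y|^2\leqslant2\delta\,\Theta\cdot y\}$, which has radius $\delta$.

Let $h=\delta/|\xi|$. Since $h^2+\delta h\leqslant2\delta h$, this ball contains the cone with vertex $p$ and base $\{p+h\Theta+v:\ v\perp\Theta,\ |v|^2\leqslant\delta h\}$. Since $h\leqslant|\xi|^{-1}$, the cone lies in $\Omega_\xi$. Up to a positive factor depending on $d$, its volume is
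\[
h(\delta h)^{(d-1)/2}=\delta^d|\xi|^{-(d+1)/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{quattro}

The next lemma goes back to J. W. S. Cassels and H. Montgomery (see \cite[Ch. 5, Theorem 12]{Mon}). We include the usual proof by means of the Fej\'er kernel. For $n\in\mathbb{Z}^d$ write $|n|_\infty=\max_k|n_k|$ and
\[
S(n)=\sum_{j=1}^Ne^{2\pi in\cdot z_j}.
\]

\begin{lemma}\label{CM}
If $M$ is a positive integer and $M^d\geqslant2N$, then
\[
\sum_{0<|n|_\infty<M}|S(n)|^2\geqslant N^2 .
\]
\end{lemma}

\begin{proof}
For $|n|_\infty<M$ let $w(n)=\prod_{k=1}^d(1-|n_k|/M)$. The function
\[
\Phi(x)=\sum_{|n|_\infty<M}w(n)e^{2\pi in\cdot x}=\prod_{k=1}^d\frac1M\Big|\sum_{\ell=0}^{M-1}e^{2\pi i\ell x_k}\Big|^2
\]
is nonnegative, and $\Phi(0)=M^d$. Since $w(n)\leqslant1$,
\[
\sum_{|n|_\infty<M}|S(n)|^2\geqslant\sum_{|n|_\infty<M}w(n)|S(n)|^2=\sum_{j,k=1}^N\Phi(z_j-z_k)\geqslant NM^d\geqslant2N^2.
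\]
It remains to subtract $|S(0)|^2=N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<r\leqslant1$ the function $x\mapsto D_N(x,r)$ is bounded and periodic, and it has mean zero. For $n\neq0$,
\[
\int_{\mathbb{T}^d}D_N(x,r)e^{2\pi in\cdot x}\,dx=\sum_{j=1}^N\int_{\mathbb{R}^d}\chi_{r\Omega}(z_j-x)e^{2\pi in\cdot x}\,dx=S(n)\,r^d\widehat{\chi_\Omega}(rn).
\]
Let $M=\lceil(2N)^{1/d}\rceil$, so that $M\leqslant3N^{1/d}$. If $0<|n|_\infty<M$, then $1\leqslant|n|\leqslant3\sqrt d\,N^{1/d}$. Parseval's identity, Corollary \ref{decay}, and Lemma \ref{CM} therefore give
\begin{align*}
\int_0^1\int_{\mathbb{T}^d}|D_N(x,r)|^2\,dx\,dr
&=\sum_{n\neq0}|S(n)|^2\int_0^1|r^d\widehat{\chi_\Omega}(rn)|^2\,dr\\
&\geqslant c\,N^{-(d+1)/d}\sum_{0<|n|_\infty<M}|S(n)|^2\ \geqslant\ c\,N^{1-1/d},
\end{align*}
where $c>0$ depends only on $\Omega$. The last assertion of the theorem follows because $\mathbb{T}^d\times(0,1]$ has measure one.
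\end{proof}

\begin{remark}
Although (\ref{sections}) was not needed above, the same method proves it for every convex body, with no smoothness assumption and with constants depending only on $d$. Let $K_1$ and $T_1$ be given by Lemma \ref{kernel} with $d+1$ in place of $d$, so that $|K_1(t)|\leqslant Ct^{-d-2}$ for $t\geqslant1$. Let $c_1$ be the minimum of $\re K_1$ on $[T_1,T_1+1]$. Translate $\Omega$ so that the minimum of $u(x)=\xi\cdot x$ on $\Omega$ equals $T_1$, and let $p$ be a point where it is attained. For $\lambda\geqslant1$, the homothety with center $p$ and ratio $1/\lambda$ maps $\{x\in\Omega:u(x)\leqslant\lambda\}$ into $\Omega_\xi$, by convexity. Hence
\[
\int_\Omega u\,|K_1(u)|\,dx\leqslant C\sum_{j\geqslant0}2^{-j(d+1)}2^{(j+1)d}|\Omega_\xi|=C_1|\Omega_\xi| .
\]
Let $\alpha=c_1/(4\pi C_1)$. Since $|e^{-2\pi i\alpha u}-1|\leqslant2\pi\alpha u$, Fubini's theorem gives
\[
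\int_\alpha^{1+\alpha}|\widehat{\chi_\Omega}(r\xi)|\,dr\geqslant\left|\int_\Omega e^{-2\pi i\alpha u}K_1(u)\,dx\right|\geqslant(c_1-2\pi\alpha C_1)|\Omega_\xi|=\frac{c_1}{2}|\Omega_\xi| .
\]
Now take $\xi=\pm\rho\Theta$ and recall that $|\widehat{\chi_\Omega}|$ is even. Each cap contains the cone with vertex $p$ over the corresponding section, so $d\rho|\Omega_{\rho\Theta}|\geqslant A(-a+\rho^{-1})$ and $d\rho|\Omega_{-\rho\Theta}|\geqslant A(b-\rho^{-1})$. The Cauchy--Schwarz inequality yields (\ref{sections}) with $\beta=1+\alpha$.
\end{remark}

\end{document}
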